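\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\f}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\operatorname}

\title[Symmetric pairs with discretely decomposable modules]
{An elementary proof of the classification of symmetric pairs
with discretely decomposable $(\f g,K)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi and Oshima determined the symmetric pairs
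$(\f g,\f g^\sigma)$ for which some infinite-dimensional irreducible
$(\f g,K)$-module restricts discretely to $\f g^\sigma$.
We give a short proof of their theorem, including the tensor product
case and the unitarizability of the modules.
The obstruction is read off from one term of a Casimir element, and
the list of pairs from a parity rule on Satake diagrams.
The small representations that are needed are built directly from
Schur's lemma and the Jacobi identity.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the existence of branching laws
without continuous spectrum.
Let $(G,G^\sigma)$ be a reductive symmetric pair, and $K$ a
$\sigma$-stable maximal compact subgroup of $G$.
Following Kobayashi \cite{K98b}, one calls a $(\f g,K)$-module
\emph{discretely decomposable} as a $(\f g^\sigma,K^\sigma)$-module
if it is the union of an increasing sequence of
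$(\f g^\sigma,K^\sigma)$-submodules of finite length.

\begin{prob}\label{prob}
For which symmetric pairs is there an infinite-dimensional
irreducible $(\f g,K)$-module with this property?
\end{prob}

Kobayashi and Oshima solved Problem~\ref{prob} in
\cite[Theorems 5.2 and 6.1]{KO15}.
For simple $\f g$ the answer is the condition $\sigma\beta\ne-\beta$
on the highest non-compact root $\beta$, together with the list of
pairs that satisfy it (Theorem~\ref{main} below).
The other case is that of tensor products (Theorem~\ref{tensor}).

Their proof has four substantial inputs.
Necessity comes from the theory of associated varieties \cite{K98b},
and sufficiency from a microlocal criterion \cite{K98a}.
The list, and many of the modules, come from their classification
of discretely decomposable $A_{\f q}(\lambda)$ \cite{KO12}.
Most of the other modules come from the existence theorems for minimal
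representations and for the Joseph ideal \cite{To,Jo}.
The general criteria have since been simplified and sharpened by
Kobayashi \cite{K21} and Kitagawa \cite{Ki}, by means of symplectic
geometry and wave front sets.

We use none of these inputs. They are replaced by four observations.
\begin{itemize}
\item If $\sigma\beta=-\beta$, the top term of the Casimir element
 of $\f g^\sigma$ is the square of a root vector for $\beta$.
 This gives necessity (Proposition~\ref{nec}).
\item A highest weight vector of a $K$-type is cyclic for $\f k^\sigma$.
 This gives a sufficient condition (Proposition~\ref{suff}).
\item In the cases that call for a small representation,
 $\f p_\C$ has only two alternating forms invariant under the
 centralizer of $\beta$ in $\f k$.
 This produces a $(\f g,K)$-module on the Cartan powers of $\f p_\C$
 (Proposition~\ref{ladder}).
\item The module $\f p_\C$ (or $\f p_+$) is real, and not quaternionic,
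 for a certain real form of $\f k_\C$.
 This singles out the list (Lemma~\ref{black}).
\end{itemize}
What we quote is standard: Harish-Chandra's finiteness theorems,
the $K$-types of $A_{\f q}$ and of the Weil representation, the
table of Satake diagrams, and Berger's list of symmetric pairs.

Several ingredients have antecedents.
The modules of Proposition~\ref{ladder} are not new, and neither is the
form of the action, a multiplication operator plus a rescaled adjoint.
It is due to Brylinski and Kostant \cite{BK}; see also \cite{Br,AF}.
For complex groups, Astashkevich and Brylinski \cite{AB} find
the scaling constants by a recursion, starting from the Joseph ideal.
Braverman and Joseph \cite{BJ} obtain that ideal from a Jacobi-type
condition.
Our contribution here is an existence proof that needs
no differential operators, Capelli identities or values of the constants.
Proposition~\ref{suff} is an elementary case of Kobayashi's criterion
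\cite{K94,K98a}.
The use of the Satake diagram of
$\f k^\sigma+\sqrt{-1}\f k^{-\sigma}$ is taken from \cite{KO12}
(see also \cite{Ok}), and the sign that we add to it is the classical
index of Cartan \cite{Ti}.

The article is arranged as follows.
After fixing notation in Section~\ref{sec:pre}, we construct the small
modules in Section~\ref{sec:car} and prove the two criteria in
Section~\ref{sec:dd}.
Section~\ref{sec:class} contains the classification, and
Section~\ref{sec:ten} treats tensor products.

\section{Preliminaries}\label{sec:pre}

Let $G$ be a connected non-compact simple Lie group,
$\f g=\f k+\f p$ the decomposition for a Cartan involution $\theta$,
and $K$ the connected subgroup with Lie algebra $\f k$.
We extend the Killing form $B$ of $\f g$ bilinearly to $\f g_\C$ and
write $x\mapsto\bar x$ for the conjugation with respect to $\f g$.
Then $\ip xy:=B(x,\bar y)$ is a $K$-invariant inner product on $\f p_\C$.
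Fix a Cartan subalgebra $\f t$ of $\f k$ and a positive system
$\Delta^+(\f k_\C,\f t_\C)$.
Every irreducible $(\f g,K)$-module is the sum of its $\f t$-weight spaces.

If $\f k$ has non-zero center, $\f g$ is of \emph{Hermitian type}.
Then $\f p_\C=\f p_++\f p_-$ is the sum of two irreducible $K$-modules,
which are abelian subalgebras conjugate to each other, and we put
$W:=\f p_+$; either labeling may be used.
Otherwise $W:=\f p_\C$ is irreducible.

\begin{de}
The \emph{highest non-compact root} $\beta$ is the highest weight of $W$.
We fix a unit vector $e\in W$ of weight $\beta$, and define
$h\in\sqrt{-1}\f t$ by $\alpha(h)=2(\alpha,\beta)/(\beta,\beta)$,
where $(\ ,\ )$ is induced by $B$.
\end{de}

No weight of $\f p_\C$ is longer than $\beta$.
Hence $h$ acts by $2$ on $e$, by $-2$ on $\bar e$, and
\begin{equation}\label{small}
\text{the eigenvalues of $h$ on
$\f r:=(\C e+\C\bar e)^\perp\subset\f p_\C$ lie in the open interval $(-2,2)$.}
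\end{equation}

The next lemma is well known; compare \cite{Vo81,Fe}.

\begin{lem}\label{nil}
Let $X$ be an infinite-dimensional irreducible $(\f g,K)$-module.
Then $e$ and $\bar e$ are not both locally nilpotent on $X$.
If $e$ (resp.\ $\bar e$) is locally nilpotent, then $\f g$ is of
Hermitian type and $\f p_+$ (resp.\ $\f p_-$) kills a non-zero vector of $X$.
\end{lem}

\begin{proof}
If $e$ is locally nilpotent, so are its $K$-conjugates, and these span $W$.
The same applies to $\bar e$ and $\overline W$.
If $\f p_\C$ had a basis of locally nilpotent elements, then $\f g_\C$
would have a basis of locally finite elements, and
$X=U(\f g_\C)v$ would be finite-dimensional by the
Poincar\'e--Birkhoff--Witt theorem.
Finally, finitely many commuting locally nilpotent operators have a
non-zero common kernel.
\end{proof}

For $a\in\sqrt{-1}\f t$, let $S(a)$ be the set of weights $\alpha$ of
$\f p_\C$ with $\alpha(a)>0$.
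For a finite set $S$ of weights, $\N S$ denotes the set of their
combinations with non-negative integer coefficients.

\begin{fact}[{\cite[Theorem 2.5]{VZ}, \cite{Vo84}}]\label{Aq}
Suppose that $G$ has finite center and $a$ is dominant.
Let $\mu_0$ be the sum of the elements of $S(a)$, counted with multiplicity.
There is an irreducible unitarizable $(\f g,K)$-module $A_{\f q}$,
with the infinitesimal character of the trivial representation,
such that $\mu_0$ is the highest weight of one of its $K$-types and
the highest weights of all its $K$-types lie in $\mu_0+\N S(a)$.
\end{fact}

Here $\f q$ is the $\theta$-stable parabolic subalgebra defined by $a$.
If $a\ne0$, then $\mu_0\neq0$, so $A_{\f q}$ is not trivial and is
therefore infinite-dimensional.

\section{Modules on the Cartan Powers of $\f p_\C$}\label{sec:car}

In this section we assume:
\begin{equation}\label{hyp}
\text{$\f k$ is semisimple, one simple root is $1$ on $h$,
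and the others vanish on $h$.}
\end{equation}
For complex $\f g$ not of type $A$, the weight $\beta$ is the highest
root and \eqref{hyp} is visible on the extended Dynkin diagram.
It also holds in the following cases, where $\omega_j$ denotes the
$j$-th fundamental weight.
\[
\begin{array}{c|ccccc}
\f g&\f{sl}(n,\R),\ n\ge5&\f f_{4(-20)}&\f e_{6(6)}&\f e_{7(7)}&\f e_{8(8)}\\ \hline
\f k&\f{so}(n)&\f{so}(9)&\f{sp}(4)&\f{su}(8)&\f{so}(16)\\
\beta&2\omega_1&\omega_4&\omega_4&\omega_4&\omega_8
\end{array}
\]

\begin{prop}\label{ladder}
Under \eqref{hyp}, there is an infinite-dimensional irreducible
$(\f g,K)$-module whose $K$-types have their highest weights in $\N\beta$.
\end{prop}

Write $\f k_j\subset\f k_\C$ and $\f p_j\subset\f p_\C$ for the
$j$-eigenspaces of $h$.
Since $[e,\bar e]$ is a non-zero multiple of $h$, the elements $e,h,\bar e$
span a copy of $\f{sl}(2,\C)$.
So the eigenvalues are integers, and
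$(\op{ad}e)^j:\f k_{-j}\to\f p_j$ is bijective for odd $j>0$.
In particular $\f k_{\pm3}=0$.
By \eqref{hyp}, the center of $\f k_0$ is $\C h$, and $\f k_{\pm1}$
are irreducible $\f k_0$-modules, each generated by the root vector of
a simple root or of its negative.
Hence $\f p_1=[e,\f k_{-1}]$ and its dual $\f p_{-1}$ are irreducible too.

We define two alternating forms on $\f p_\C$ by
\[
\omega(x,y):=\tfrac12(\beta,\beta)B([h,x],y),\qquad
\eta(x,y):=\ip xeB(y,e)-\ip yeB(x,e).
\]
Note that $\omega(x,y)$ is the value of $\beta$ on the
$\f t_\C$-component of $[x,y]$.

\begin{lem}\label{two}
Every $\f k_0$-invariant alternating form on $\f p_\C$ is a linear
combination of $\omega$ and $\eta$.
\end{lem}

\begin{proof}
Such a form pairs $\f p_j$ with $\f p_{-j}$ only.
By Schur's lemma, $j=1$ and $j=2$ contribute one dimension each.
The forms $\omega$ and $\eta$ are invariant and independent, so it
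remains to see that $\f p_0$ contributes nothing.

The centralizer of $\sqrt{-1}h$ in $\f g$ is reductive and
$\theta$-stable, with complexification $\f k_0+\f p_0$.
None of its simple ideals is of Hermitian type, because the center $\C h$
of $\f k_0$ is central in $\f k_0+\f p_0$.
Thus $\f p_0$ is the sum of the space $\f z$ of $\f k_0$-fixed vectors
and of pairwise inequivalent non-trivial irreducible modules.
Each of the latter has an invariant symmetric form, and so has no
alternating one.
The bracket maps $\f z$ injectively to $\op{Hom}_{\f k_0}(\f k_1,\f p_1)$,
since a non-zero vector killed by $\f k_0+\f k_1$ would be a highest weight
vector of weight $0$ in $\f p_\C$.
Hence $\dim\f z\le1$.
\end{proof}

For $n\ge0$, let $V_n\subset\f p_\C^{\otimes n}$ be the irreducible
$K$-module generated by $v_n:=e^{\otimes n}$.
It consists of symmetric tensors and has highest weight $n\beta$.
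For $x\in\f p_\C$ we define two operators on $\bigoplus_nV_n$:
\begin{itemize}
\item $x^-:V_{n+1}\to V_n$ contracts the first factor with $B(x,\cdot)$,
 and $x^-V_0=0$;
\item $x^+:V_n\to V_{n+1}$ sends $v$ to the orthogonal projection of
 $x\otimes v$.
\end{itemize}
The operators $x^-$ commute with each other.
So do the operators $x^+$, because $x^+$ is the adjoint of $\bar x^-$.
Put
\[
P(x,y):=x^+y^--y^+x^-,\qquad Q(x,y):=x^-y^+-y^-x^+.
\]
Both vanish on $V_0$.

\begin{lem}\label{const}
There are constants $a_n,b_n$ $(n\ge1)$ such that
\begin{enumerate}
\item $Q(x,y)=a_n[x,y]+b_nP(x,y)$ on $V_n$, where $[x,y]\in\f k_\C$
 acts naturally;
\item $a_{n+1}+b_{n+1}a_n=0$;
\item $a_n<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) To a $K$-map $F:\Lambda^2\f p_\C\to\op{End}V_n$ we attach its
\emph{symbol} $\ip{F(x,y)v_n}{v_n}$, which is a $\f k_0$-invariant
alternating form.
As in the theory of coherent states \cite{Si}, the symbol determines $F$.
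Indeed $v_n\otimes\overline{v_n}$ is the product of a highest and a
lowest weight vector, so it generates $V_n\otimes\overline{V_n}$.
The symbols of $[x,y]$ and $P$ are $n\omega$ and $\eta$.
Now apply Lemma~\ref{two}.

(2) Let $\sum$ denote the cyclic sum over $x,y,z\in\f p_\C$.
Expanding the definitions and using the commutativity of the operators
$x^+$, we get
\[
\sum Q(x,y)z^+=0,\qquad \sum z^+P(x,y)=0,\qquad
\sum P(x,y)z^+=\sum z^+Q(x,y).
\]
The Jacobi identity gives $\sum[x,y]z^+=\sum z^+[x,y]=:T$.
Therefore, on $V_n$,
\[
0=\sum Q(x,y)z^+=a_{n+1}T+b_{n+1}\sum z^+Q(x,y)=(a_{n+1}+b_{n+1}a_n)T.
\]
For $0\ne x\in\f p_1$, $y=\bar x$ and $z=e$ we have
$\ip{Tv_n}{v_{n+1}}=n\omega(x,\bar x)\neq0$. This proves (2).

(3) Take a unit weight vector $x\in\f p_1$, and put
$y=\bar x\in\f p_{-1}$.
The symbols in (1), evaluated at $(y,x)$, give
\[
\|x^+v_n\|^2-\|y^+v_n\|^2=-\tfrac n2(\beta,\beta)\,a_n .
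\]
The vectors $x^+v_n$ and $y^+v_n$ are the projections to $V_{n+1}$ of the
symmetrizations $s_x$ and $s_y$ of $x\otimes v_n$ and $y\otimes v_n$.
Both $s_x$ and $s_y$ have squared norm $1/(n+1)$.
Since $x\in[\f k_{-1},e]$, we have
$s_x\in\f k_{-1}v_{n+1}\subset V_{n+1}$.
So it is enough to show that $s_y\notin V_{n+1}$.

Let $C=\sum_i w_i\otimes w^i$, for dual bases of $\f k_\C$, act on the
first two factors.
It acts on $V_{n+1}$ by $(\beta,\beta)$.
As $\f k_{-3}=0$, the vector $y$ is orthogonal to $[\f k_\C,e]$,
which contains $e$.
Hence only the term $y\otimes v_n$ of $s_y$ contributes to
$\ip{Cs_y}{y\otimes v_n}$. If $\alpha$ is the weight of $y$, we get
\[
\ip{Cs_y}{y\otimes v_n}=(\alpha,\beta)\ip{s_y}{y\otimes v_n}
=\frac{(\alpha,\beta)}{n+1}.
\]
Since $(\alpha,\beta)=-\frac12(\beta,\beta)$, we conclude that
$s_y\notin V_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ladder}]
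Put $c_n:=1/a_n$ for $n\ge1$, and $c_0:=-b_1/a_1$.
By Lemma~\ref{const}\,(2), we have $c_{n-1}+c_nb_n=0$ for all $n\ge1$.
Let $x\in\f p_\C$ act by
\[
\pi(x):=x^++c_{n-1}x^-\quad\text{on }V_n\ (n\ge1),\qquad
\pi(x):=x^+\quad\text{on }V_0 .
\]
This action is $K$-equivariant.
The parts of $[\pi(x),\pi(y)]$ of degree $\pm2$ vanish.
On $V_n$ with $n\ge1$, what remains is
\[
c_{n-1}P(x,y)+c_nQ(x,y)=[x,y]+(c_{n-1}+c_nb_n)P(x,y)=[x,y].
\]
On $V_0$, both $[\pi(x),\pi(y)]$ and $[x,y]$ are zero.
Thus $\bigoplus_nV_n$ is a $(\f g,K)$-module.
The $K$-types $V_n$ are distinct and $c_n\neq0$ for $n\ge1$.
So this module is irreducible if $c_0\ne0$, and otherwise
$\bigoplus_{n\ge1}V_n$ is an irreducible submodule.
\end{proof}

The following supplement is used only in Corollary~\ref{unitary}.

\begin{lem}\label{pos}
The module just constructed is unitarizable.
\end{lem}

\begin{proof}
Let $\xi$ run over $K\cdot e$ with its invariant probability measure.
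By Schur orthogonality, the projection to $V_2$ is
$w\mapsto\dim V_2\int\ip w{\xi\otimes\xi}\,\xi\otimes\xi\,d\xi$.
It follows that
\[
Q(x,y)v=-\dim V_2\int\ip{P(x,y)\xi}\xi\ip v\xi\,\xi\,d\xi
\qquad(v\in V_1).
\]
Take $x=e$ and $0\ne y\in\f p_1$.
Then $[x,y]\in\f k_3=0$, so the operators $P=P(x,y)\neq 0$ and
$Q=Q(x,y)$ on $V_1$ satisfy $Q=b_1P$. Hence
\[
b_1\op{tr}(P^*P)=-\dim V_2\int|\ip{P\xi}\xi|^2d\xi<0 .
\]
Thus $c_n<0$ for every $n\ge0$.
Multiply the inner product of $V_n$ by $|c_0\cdots c_{n-1}|$.
Then $\pi(x)$ is skew-adjoint for $x\in\f p$.
\end{proof}

\section{Discrete Decomposability}\label{sec:dd}

Let $\sigma\ne\op{id}$ be an involution of $G$ commuting with $\theta$.
In this section and the next, we take
$\f t=\f t^\sigma+\f t^{-\sigma}$ with $\f t^{-\sigma}$ maximal abelian
in $\f k^{-\sigma}$.
We also take $\Delta^+(\f k_\C,\f t_\C)$ to be
\emph{$(-\sigma)$-compatible}, which means that its non-zero
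restrictions to $\f t^{-\sigma}$ form a positive system of restricted roots.

\begin{prop}[necessary condition]\label{nec}
If an infinite-dimensional irreducible $(\f g,K)$-module $X$ is
discretely decomposable as a $(\f g^\sigma,K^\sigma)$-module, then
$\sigma\beta\ne-\beta$.
\end{prop}

\begin{proof}
Let $\Omega:=\sum y_i^2$ for an orthonormal basis $\{y_i\}$ of $\f p^\sigma$.
This is the difference of the Casimir elements of $\f g^\sigma$ and
$\f k^\sigma$ for the form $B$.
The first acts by a scalar on each irreducible
$(\f g^\sigma,K^\sigma)$-subquotient, so it is locally finite on $X$.
The second is also locally finite, and commutes with the first.
Hence $\Omega$ is locally finite on $X$.

Suppose that $\sigma\beta=-\beta$.
Then $\sigma e$ is a non-zero multiple of $\bar e$, and $\f p_\C^\sigma$ is the
orthogonal sum of $\C(e+\sigma e)$ and $\f r^\sigma$.
Thus $\Omega=c(e+\sigma e)^2+\Omega'$, where $c\neq0$ and $\Omega'$ is
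quadratic in $\f r$.
Grade $U(\f g_\C)$ by $\op{ad}h$.
By \eqref{small}, the top component of $\Omega$ is $ce^2$, in degree $4$,
and the bottom component is $c(\sigma e)^2$, in degree $-4$.

Let $v\in X$ satisfy $hv=\lambda v$.
The component of $\Omega^nv$ of eigenvalue $\lambda+4n$ is $c^ne^{2n}v$.
The finite-dimensional space $\C[\Omega]v$ involves only finitely many
eigenvalues of $h$, so $e^{2n}v=0$ for large $n$.
In the same way $\bar e^{2n}v=0$ for large $n$.
This contradicts Lemma~\ref{nil}.
\end{proof}

For the opposite direction we recall two theorems of Harish-Chandra.

\begin{fact}[{\cite[\S3.4 and \S4.2]{Wa}}]\label{HC}
For a real reductive group, irreducible $(\f g,K)$-modules have finite
$K$-multiplicities, and finitely generated $(\f g,K)$-modules with
finite $K$-multiplicities have finite length.
\end{fact}

\begin{prop}[sufficient condition]\label{suff}
Let $G$ have finite center, and let $X$ be an irreducible
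$(\f g,K)$-module whose $K$-types have their highest weights in
$\mu_0+\N S$, with $S$ finite.
If some $z\in\sqrt{-1}\f t^\sigma$ is positive on $S$, then $X$ is
discretely decomposable as a $(\f g^\sigma,K^\sigma)$-module.
\end{prop}

\begin{proof}
Let $\f b\subset\f k_\C$ be the Borel subalgebra of the positive roots.
Compatibility gives $\f k_\C=\f k_\C^\sigma+\f b$, by the Iwasawa
decomposition of $\f k^\sigma+\sqrt{-1}\f k^{-\sigma}$.
So a $K$-type of highest weight $\mu$ is generated over $\f k^\sigma$ by
its highest weight vector.
If it maps onto an irreducible $\f k^\sigma$-module $\tau$, then
$\mu(z)$ is an eigenvalue of $z$ on $\tau$.
For a given $\tau$, only finitely many $\mu\in\mu_0+\N S$ have this property.
By Fact~\ref{HC}, $X$ has finite $\f k^\sigma$-multiplicities, and
$U(\f g_\C^\sigma)F$ has finite length over $\f g^\sigma$ for every
finite-dimensional $K$-submodule $F$.
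An increasing sequence of such $F$ exhausts $X$.
\end{proof}

The submodules in this proof have finite length over the Lie algebra.
So the conclusion persists when $G$ is replaced by a covering group.

\section{Classification}\label{sec:class}

\begin{de}
The pair $(\f g,\f g^\sigma)$ is of \emph{holomorphic type} if $\f g$
is of Hermitian type and $\sigma$ fixes the center of $\f k$ pointwise.
For any $\sigma$, we put $\f k':=\f k^\sigma+\sqrt{-1}\f k^{-\sigma}$.
This is a real form of $\f k_\C$.
\end{de}

We can now state the main theorem.

\begin{thm}[{Kobayashi--Oshima \cite[Theorem 5.2]{KO15}}]\label{main}
For a symmetric pair $(\f g,\f g^\sigma)$ with $\f g$ non-compact and
simple, the following are equivalent.
\begin{enumerate}
\item[(i)] For $G$ or some covering group of $G$, there is an
 infinite-dimensional irreducible $(\f g,K)$-module that is discretely
 decomposable as a $(\f g^\sigma,K^\sigma)$-module.
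\item[(ii)] $\sigma\beta\ne-\beta$.
\item[(iii)] Either $\sigma=\theta$, or the pair is of holomorphic type,
 or it is isomorphic to a pair in Table~\ref{pairs}.
\end{enumerate}
\end{thm}

\begin{table}[!ht]
\small
\[
\begin{array}{l|l|l}
\f g&\f g^\sigma&\f k'\\ \hline
\f{sl}(2n,\R)&\f{sl}(n,\C)\oplus\f u(1),\quad\f{sp}(n,\R)&\f{so}^*(2n)\\
\f{su}(2m,2n)&\f{sp}(m,n)&\f{su}^*(2m)\oplus\f{su}^*(2n)\oplus\R\\
\f{so}(2m,2n)&\f u(m,n)&\f{so}^*(2m)\oplus\f{so}^*(2n)\\
\f{so}(m,n),\ m\ge2&\f{so}(m,k)\oplus\f{so}(n-k)&\f{so}(m)\oplus\f{so}(k,n-k)\\
\f{sp}(2n,\R)&\f{sp}(n,\C)&\f{su}^*(2n)\oplus\R\\
\f{sp}(m,n)&\f{sp}(k,l)\oplus\f{sp}(m-k,n-l)&\f{sp}(k,m-k)\oplus\f{sp}(l,n-l)\\ \hline
\f f_{4(4)}&\f{sp}(2,1)\oplus\f{su}(2),\quad\f{so}(5,4)&\f{sp}(2,1)\oplus\f{su}(2)\\
\f e_{6(2)}&\f{so}(6,4)\oplus\f{so}(2),\quad\f{su}(4,2)\oplus\f{su}(2)&\f{su}(4,2)\oplus\f{su}(2)\\
&\f{sp}(3,1),\quad\f f_{4(4)}&\f{su}^*(6)\oplus\f{su}(2)\\
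&\f{so}^*(10)\oplus\f{so}(2)&\f{su}(5,1)\oplus\f{sl}(2,\R)\\
\f e_{7(-5)}&\f{su}(6,2),\quad\f e_{6(2)}\oplus\f{so}(2)&\f{so}^*(12)\oplus\f{su}(2)\\
&\f{so}(8,4)\oplus\f{su}(2)&\f{so}(8,4)\oplus\f{su}(2)\\
&\f e_{6(-14)}\oplus\f{so}(2)&\f{so}(10,2)\oplus\f{sl}(2,\R)\\
\f e_{8(-24)}&\f{so}(12,4),\quad\f e_{7(-5)}\oplus\f{su}(2)&\f e_{7(-5)}\oplus\f{su}(2)\\ \hline
\f f_{4(-20)}&\f{so}(8,1)&\f{so}(8,1)\\
\f e_{6(6)}&\f{su}^*(6)\oplus\f{su}(2),\quad\f f_{4(4)}&\f{sp}(3,1)\\
\f e_{6(-14)}&\f f_{4(-20)}&\f{so}(9,1)\oplus\R\\
\f e_{7(7)}&\f{so}^*(12)\oplus\f{su}(2),\quad\f e_{6(2)}\oplus\f{so}(2)&\f{su}(6,2)\\
\f e_{8(8)}&\f e_{7(-5)}\oplus\f{su}(2)&\f{so}(12,4)\\ \hline
\f{sl}(2n,\C)&\f{sp}(n,\C),\quad\f{su}^*(2n)&\f{su}^*(2n)\\
\f{so}(n,\C),\ n\ge5&\f{so}(n-1,\C),\quad\f{so}(n-1,1)&\f{so}(n-1,1)\\
\f{sp}(n,\C)&\f{sp}(k,\C)\oplus\f{sp}(n-k,\C),\quad\f{sp}(k,n-k)&\f{sp}(k,n-k)\\
\f f_4^\C&\f{so}(9,\C),\quad\f f_{4(-20)}&\f f_{4(-20)}\\
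\f e_6^\C&\f f_4^\C,\quad\f e_{6(-26)}&\f e_{6(-26)}\\ \hline
\end{array}
\]
\caption{The parameters are such that $\f g$ is non-compact simple and
$\f g^\sigma\ne\f g$. Two algebras in one row belong to $\sigma$ and
$\theta\sigma$.}\label{pairs}
\end{table}

The proof requires two lemmas.
The black nodes of the Satake diagram of $\f k'$ are the simple roots
that vanish on $\f t^{-\sigma}$.
They are the simple roots of the centralizer $\f m$ of $\f t^{-\sigma}$ in
$\f k^\sigma$, and their coroots lie in $\sqrt{-1}\f t^\sigma$.
For an irreducible $\f k_\C$-module $F$, let $E(F)$ be its highest
weight space for $\f t^{-\sigma}$.
By compatibility, $E(F)$ is the irreducible $\f m$-module generated by
the highest weight vector.
It is one-dimensional exactly when the highest weight is orthogonal to
all black nodes.

\begin{lem}\label{black}
Suppose that the pair is not of holomorphic type.
Then the $\f k'$-module $W$ is self-conjugate, and the $\f m$-module
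$E(W)$ has a real form.
Moreover $\sigma\beta\ne-\beta$ if and only if $\dim E(W)>1$.
\end{lem}

\begin{proof}
The antilinear involution $J:x\mapsto\sigma\bar x$ commutes with $\f k'$.
It preserves $W$, since in the Hermitian case both $\sigma$ and the
conjugation exchange $\f p_+$ and $\f p_-$.
It sends a weight $\alpha$ to $-\sigma\alpha$, which agrees with $\alpha$
on $\f t^{-\sigma}$. So it preserves $E(W)$.
If $E(W)=\C e$, then $Je\in\C e$, that is, $-\sigma\beta=\beta$.
Conversely, if $-\sigma\beta=\beta$, then $\beta$ vanishes on
$\f t^\sigma$ and is orthogonal to the black nodes.
\end{proof}

Table~\ref{signs} lists, for the modules $F$ that we shall meet, all real
forms for which $F$ is self-conjugate and $\dim E(F)>1$.
It is read from the Satake diagrams \cite[Chapter X]{He}.
The type of $E(F)$ is given by the usual rule: a self-dual irreducible
module of a compact semisimple Lie algebra is real or quaternionic
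according as the sum of its highest weight over the positive coroots is
even or odd.

\begin{table}[!ht]
\small
\[
\begin{array}{l|l|l|l}
F&\text{real form}&E(F)&\text{type of $E(F)$}\\ \hline
\Lambda^j\C^N\text{ of }\f{sl}(N),\ j\le N/2
 &\f{su}^*(N),\ j\text{ odd}&\C^2&\mathbb H\\
 &\f{su}(N-q,q),\ N=2j,\ q<j&\Lambda^{j-q}\C^{2j-2q}&
   \R\text{ iff $j-q$ is even}\\ \hline
\omega_j\text{ of }\f{sp}(N)
 &\f{sp}(N-q,q),\ j\text{ odd},\ j<2q&\C^2&\mathbb H\\
 &\f{sp}(N-q,q),\ j>2q&\omega_{j-2q}&\R\text{ iff $j$ is even}\\ \hline
\C^N\text{ of }\f{so}(N),\ N\ge3
 &\text{compact}&\C^N&\R\\
 &\f{so}^*(N)&\C^2&\mathbb H\\ \hline
\text{(half-)spin of }\f{so}(N),
 &\f{so}(N-q,q),\ d\equiv0,1,7&\text{(half-)spin}&\R\\
\quad N=9,10,12,16&\f{so}(N-q,q),\ d\equiv3,4,5&\text{(half-)spin}&\mathbb H\\
 &\f{so}^*(N),\ 4\mid N,\text{ one half-spin}&\C^2&\mathbb H\\ \hline
\C^{56}\text{ of }\f e_7&\text{compact},\quad\f e_{7(-5)}&\C^{56},\ \C^2&\mathbb H\\
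\C^{26}\text{ of }\f f_4&\text{compact}&\C^{26}&\R\\
\C^{27}\text{ of }\f e_6&\text{none}&&\\ \hline
\end{array}
\]
\caption{Here $0\le q\le N/2$. In the spin rows $d=N-2q\ge3$,
and the congruences are modulo $8$.}\label{signs}
\end{table}

\begin{lem}\label{list}
Suppose that $\sigma\ne\theta$ and that the pair is not of holomorphic type.
Then $\sigma\beta\ne-\beta$ if and only if the pair occurs in
Table~\ref{pairs}.
\end{lem}

\begin{proof}
The form $\f k'$ is not compact.
Otherwise $\sigma$ would be trivial on $\f k$, and Schur's lemma would give
$\sigma\in\{\op{id},\theta\}$.
By Lemma~\ref{black}, we must find the non-compact $\f k'$ for which
$W$ is self-conjugate and $E(W)$ is real of dimension greater than one.
For classical $\f g$ we may take $\sigma$ in matrix form, as in
Berger's list \cite{Be}.

When $W$ is a tensor product, $\sigma$ either exchanges the two
corresponding ideals of $\f k$ or preserves each.
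In the first case there are no black nodes.
In the second, $E(W)$ is the tensor product of the two spaces $E(F)$.
These must then be both real or both quaternionic, a one-dimensional space
being real.
For the Cartan power of $F$, the space $E$ is the Cartan power of $E(F)$;
in particular it is real for a Cartan square.
We now go through Table~\ref{signs}.

\smallskip
\emph{Classical $\f g$ without complex structure.}
For $\f{sl}(n,\R)$ with $n\ge3$, and for $\f{sp}(n,\R)$, the module $W$ is
the Cartan square of $\C^n$.
We get $\f{so}^*(n)$ and $\f{su}^*(n)\oplus\R$, respectively.
For $\f{su}^*(2n)$, and for $\f{so}^*(2n)$ with $n\ge5$, we have $j=2$ and
nothing occurs; the smaller $\f{so}^*(2n)$ belong to other series.
For $\f{su}(m,n)$, $\f{sp}(m,n)$ and $\f{so}(m,n)$, the module $W$ is a
product of two defining modules (one dualized for $\f{su}(m,n)$).
Two quaternionic factors give the second, sixth and third rows of
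Table~\ref{pairs}, respectively.
A real factor of dimension greater than one occurs only for a compact
summand $\f{so}(m)$, and this gives the fourth row.

\smallskip
\emph{Exceptional $\f g$ with $\f k=\f s\oplus\f{su}(2)$ and $W=F\otimes\C^2$.}
The second summand of $\f k'$ is $\f{su}(2)$ if $E(F)$ is quaternionic,
and $\f{sl}(2,\R)$ if $E(F)$ is real.
The non-compact forms of $\f s_\C$ with $\dim E(F)>1$ are the following.
The compact form is always quaternionic, and leads to $\f k'=\f k$.
\[
\begin{array}{c|ccccc}
\f g&\f g_{2(2)}&\f f_{4(4)}&\f e_{6(2)}&\f e_{7(-5)}&\f e_{8(-24)}\\ \hline
\f s&\f{su}(2)&\f{sp}(3)&\f{su}(6)&\f{so}(12)&\f e_7\\
F&S^3\C^2&\omega_3&\Lambda^3\C^6&\text{half-spin}&\C^{56}\\ \hline
\mathbb H&-&\f{sp}(2,1)&\f{su}(4,2),\ \f{su}^*(6)&\f{so}(8,4),\ \f{so}^*(12)&\f e_{7(-5)}\\
\R&-&-&\f{su}(5,1)&\f{so}(10,2)&-
\end{array}
\]

\emph{The other exceptional $\f g$ without complex structure.}
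Here $[\f k,\f k]$ is simple and we need the entries of type $\R$.
For $\f f_{4(-20)}$, $\f e_{6(-14)}$ and $\f e_{8(8)}$, the module $W$ is
a (half-)spin module with $N=9,10,16$, and only $d=7,8,8$ qualify.
For $\f e_{6(6)}$ and $\f e_{7(7)}$ we have $j=4$, and only
$\f{sp}(3,1)$ and $\f{su}(6,2)$ qualify.
For $\f e_{6(-26)}$ and $\f e_{7(-25)}$ we have $W=\C^{26}$ and $\C^{27}$,
and nothing occurs.

\smallskip
\emph{Complex $\f g$.}
Now $W$ is the adjoint module of $\f k_\C$.
The non-compact Satake diagrams with a black node not orthogonal to the
highest root are those of $\f{su}^*(2n)$, $\f{so}(n-1,1)$ with $n\ge5$,
$\f{sp}(k,n-k)$, $\f f_{4(-20)}$ and $\f e_{6(-26)}$.

\smallskip
We have obtained the last column of Table~\ref{pairs}, and each of its
entries has $\dim E(W)>1$.
The algebras $\f g^\sigma$ and $\f k'$ share the maximal compact
subalgebra $\f k^\sigma$.
Looking up $\f k^\sigma$ in Berger's list gives the middle column.
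\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{nec} gives (i)\,$\Rightarrow$\,(ii).

(ii)\,$\Leftrightarrow$\,(iii).
Condition (ii) says that $\beta$ does not vanish on $\f t^\sigma$.
It holds if $\sigma=\theta$, because then $\f t^\sigma=\f t$.
It holds for holomorphic type, because $\beta$ is non-zero on the center
of $\f k$. Lemma~\ref{list} covers the other pairs.

(iii)\,$\Rightarrow$\,(i).
In each case we give a module and an element $z$ to which
Proposition~\ref{suff} applies.

\smallskip
\emph{Case 1: $\sigma$ is trivial on a non-zero ideal of $\f k$.}
Take $A_{\f q}$ for a non-zero dominant $a$ in the complexification of
this ideal, and put $z=a$.
This covers $\sigma=\theta$, holomorphic type, and every entry of
Table~\ref{pairs} for which $\f k'$ has a compact ideal.
In particular it covers $\f{sl}(4,\R)$ and the fourth row.

\smallskip
\emph{Case 2: $\f g$ satisfies \eqref{hyp}, or $\f g=\f{sp}(2n,\R)$.}
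Take the module of Proposition~\ref{ladder}, or the even polynomials in the
Fock model of a Weil representation of the metaplectic group.
The highest weights of the $K$-types lie on a ray $\mu_0+\N\beta$.
By (ii), there is $z\in\sqrt{-1}\f t^\sigma$ with $\beta(z)>0$.

\smallskip
\emph{Case 3: the remaining classical pairs.}
Here $\f g$ is $\f{su}(2m,2n)$, $\f{so}(2m,2n)$, $\f{sp}(m,n)$ or
$\f{sl}(2n,\C)$; note that $\f{so}(6,\C)\simeq\f{sl}(4,\C)$.
Use standard coordinates $\ve_i$ and $\delta_j$ on the summands of $\f k$.
The root $\ve_1-\ve_2$ is black; let $z$ be its coroot.
Take $A_{\f q}$ for $a=(1,0,\dots,0)$, understood modulo scalars in type $A$.
The elements of $S(a)$ have the form $\ve_1\pm\delta_j$ or $\ve_1-\ve_j$,
and they take the value $1$ or $2$ on $z$.

\smallskip
\emph{Case 4: three exceptional pairs are left.}
We take $A_{\f q}$ once more, with $z$ in the span of the black coroots.

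For $\f g=\f e_{6(2)}$ and $\f k'=\f{su}(5,1)\oplus\f{sl}(2,\R)$, put
$a=(2,2,-1,-1,-1,-1)$ and $z=(0,3,-1,-1,-1,0)$ in $\f{sl}(6,\C)$.
On this summand the elements of $S(a)$ restrict to $\ve_1+\ve_2+\ve_j$
with $j\ge3$. They take the value $2$ or $3$ on $z$.

For $\f g=\f e_{7(-5)}$ and $\f k'=\f{so}(10,2)\oplus\f{sl}(2,\R)$, choose
coordinates in which the weights of $\f p_\C$ on $\f{so}(12,\C)$ are
$\frac12(\pm1,\dots,\pm1)$ with an odd number of minus signs.
Put $a=(1,1,1,1,1,1)$ and $z=(0,0,1,1,1,1)$.
The elements of $S(a)$ have exactly one minus sign, so they take the value
$1$ or $2$ on $z$.

For $\f g=\f e_{6(-14)}$ and $\f k'=\f{so}(9,1)\oplus\R$, the weights of
$\f p_\C$ on $\f{so}(10,\C)$ are all the $\frac12(\pm1,\dots,\pm1)$.
Let $\zeta$ be the central element that acts by $1$ if the number of minus
signs is odd, and by $-1$ if it is even.
Put $a=(1,1,1,1,1)+\zeta/2$ and $z=(0,1,1,1,1)$.
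The elements of $S(a)$ have at most one minus sign, so they take the value
$1$ or $2$ on $z$.
\end{proof}

The Weil representation is unitary, and the other modules used above
are unitarizable by Fact~\ref{Aq} and Lemma~\ref{pos}.
We therefore recover the following as well.

\begin{cor}[{\cite[Corollary 5.8]{KO15}}]\label{unitary}
The module in Theorem~\ref{main}\,{\rm(i)} can be chosen unitarizable.
\end{cor}

\section{Tensor Products}\label{sec:ten}

It remains to treat the pair $(\f g\oplus\f g,\op{diag}\f g)$.
For $\f g$ of Hermitian type, an irreducible $(\f g,K)$-module is a
\emph{highest} (resp.\ \emph{lowest}) \emph{weight module} if $\f p_+$
(resp.\ $\f p_-$) kills one of its non-zero vectors.

\begin{thm}[{\cite[Theorem 6.1]{KO15}}]\label{tensor}
Let $\f g$ be non-compact and simple, and let $X_1,X_2$ be
infinite-dimensional irreducible $(\f g,K)$-modules.
Then $X_1\otimes X_2$ is discretely decomposable precisely when $\f g$ is of
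Hermitian type and $X_1,X_2$ are both highest weight modules or both lowest
weight modules.
\end{thm}

\begin{proof}
Suppose that both are highest weight modules, for instance.
Then $\f k_\C+\f p_+$ acts locally finitely on $X_1\otimes X_2$.
So every finitely generated submodule belongs to the category $\mathcal O$
and has finite length.

Conversely, suppose that $X_1\otimes X_2$ is discretely decomposable.
Let $\{y_i\}$ be an orthonormal basis of $\f p$.
As in Proposition~\ref{nec}, the operator
\[
\Omega=\sum(y_i\otimes1+1\otimes y_i)^2
=\sum y_i^2\otimes1+1\otimes\sum y_i^2+2\sum y_i\otimes y_i
\]
is locally finite. Grade by $h\otimes1-1\otimes h$.
The first two sums on the right have degree $0$.
By \eqref{small}, the top and bottom components of $\Omega$ are
$2e\otimes\bar e$ and $2\bar e\otimes e$.
Hence, for weight vectors $u_i\in X_i$ and large $n$,
\[
e^nu_1\otimes\bar e^nu_2=0,\qquad\bar e^nu_1\otimes e^nu_2=0 .
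\]
By the first equation, $e$ is locally nilpotent on $X_1$ or $\bar e$ is
locally nilpotent on $X_2$.
In the former case $\bar e$ is not locally nilpotent on $X_1$, by
Lemma~\ref{nil}.
The second equation then shows that $e$ is locally nilpotent on $X_2$.
In the latter case, $\bar e$ is locally nilpotent on both modules for the
same reason.
The last assertion of Lemma~\ref{nil} finishes the proof.
\end{proof}

\end{document}
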